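\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\Z{\mathbb Z}\def\R{\mathbb R}\def\C{\mathbb C}\def\Q{\mathbb Q}
\def\T{\mathbb T}\def\PP{\mathbb P}\def\Qb{\overline{\mathbb Q}}
\def\M{\mathcal M}\def\LL{\mathcal L}
\def\al{\alpha}\def\la{\lambda}\def\eps{\varepsilon}
\def\ba{\mathbf a}\def\bb{\mathbf b}\def\bc{\mathbf c}\def\br{\mathbf r}
\def\bu{\mathbf u}\def\bv{\mathbf v}\def\bw{\mathbf w}
\def\bx{\mathbf x}\def\bz{\mathbf z}\def\one{\mathbf 1}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Derived sets of Mahler measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a nonzero complex Laurent polynomial $F$, let $\M(F)$ be the set of logarithmic Mahler measures of the nonzero polynomials $F_A$ obtained by substituting monomials for its variables. Smyth proved that $\M(F)$ is closed, and asked which of its points are true limit points. We answer this question for every $F$, and determine all the higher derived sets too: the $j$th derived set consists exactly of the $m(F_A)$ for which an explicit invariant of $F_A$, its \emph{depth}, is at least $j$.

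It follows that if $F$ is irreducible of dimension $d\ge2$, then $\M(F)$ is homeomorphic to the ordinal $\omega^{d-1}+1$. For each integer $B\ge3$, the set of measures of integer polynomials of length at most $B$ is homeomorphic to $\omega^{B-2}+1$.
\end{abstract}

\maketitle

\section{Introduction}\label{S-intro}

The (logarithmic) Mahler measure of a nonzero Laurent polynomial $F$ in the variables $\bz=(z_1,\dots,z_k)$ is
\[
m(F)=\int_{\T^k}\log|F(\bz)|\,d\bz,
\]
where $d\bz$ is the Haar probability measure on the unit torus $\T^k$. In one variable, Jensen's formula expresses it through the leading coefficient and the roots outside the unit circle, and in that form it was studied by Lehmer \cite{Le}. The general definition is Mahler's \cite{Ma}. The two cases are linked by a theorem of Boyd \cite{Bo1,BoSpec} and Lawton \cite{La}: $m(F)$ is a limit of measures of one-variable specialisations of $F$.

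An integer $\ell\times k$ matrix $A$ turns $F=\sum c(\bw)\bz^{\bw}$ into the $\ell$-variable Laurent polynomial
\[
F_A=\sum c(\bw)\,(z_1,\dots,z_\ell)^{A\bw}.
\]
For a single row $\br$ this is $F_{\br}(t)=F(t^{r_1},\dots,t^{r_k})$. Following Smyth \cite{Sm}, put
\[
\M(F)=\{m(F_A): A\in\Z^{\ell\times k},\ \ell\ge0,\ F_A\ne0\},\qquad
\M_1(F)=\{m(F_{\br}):\br\in\Z^k,\ F_{\br}\neq0\}.
\]
The main theorem of \cite{Sm} says that $\M(F)$ is closed, and is the closure of $\M_1(F)$. It does not say whether a given $m(F_A)$ is approached by measures \emph{different} from it, or even whether $\M(F)$ is infinite. Smyth asked \cite[Section 9, Question 1]{Sm} for a description of the true limit points.

To state the answer, let $V(F)\subseteq\Q^k$ be the span of the differences of the exponent vectors of $F$, and let $\dim F=\dim V(F)$. Define the \emph{depth} of $F$ by
\begin{equation}\label{E-depth}
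\rho(F)=\min\sum_{i=1}^s(\dim G_i-1),
\end{equation}
where the minimum is over all ways of writing $F$ as a monomial times a product $G_1\cdots G_s$ of complex Laurent polynomials that are not monomials. Thus $\rho(F)=0$ exactly when every irreducible factor of $F$ has dimension $1$. If $F$ is irreducible over $\C$, or over a subfield such as $\Q$, then $\rho(F)=\dim F-1$, because conjugate factors span the same space.

For $X\subseteq\R$ put $X^{(0)}=X$, and let $X^{(j+1)}$ be the set of accumulation points of $X^{(j)}$ in $\R$. Our main result is the following.

\begin{theorem}\label{T-1}
For every nonzero Laurent polynomial $F$ with complex coefficients and every $j\ge1$,
\[
\M_1(F)^{(j)}=\M(F)^{(j)}=\{m(F_A): F_A\ne0,\ \rho(F_A)\ge j\}.
\]
In particular, the true limit points of $\M(F)$ are the measures of those $F_A$ that have an irreducible factor of dimension at least $2$.
\end{theorem}

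Smyth's closedness theorem is the inclusion $\M(F)^{(1)}\subseteq\M(F)$. His theorem that $0$ is not a limit point when $F$ has integer coefficients follows as well, since integer polynomials of measure $0$ have depth $0$ by \cite{Bo1}.

Earlier work on true limit points has proceeded by asymptotic analysis. Boyd \cite[Appendix 2]{BoSpec} treated $1+z_1+z_2$, and Boyd and Mossinghoff \cite[Section 6]{BM} discussed the question for two-variable polynomials of small measure. Condon \cite{Co} found an asymptotic expansion of $m(F(t,t^n))-m(F)$ under a nondegeneracy hypothesis. Brunault, Guilloux, Mehrabdollahei and Pengo \cite{BGMP} bounded $|m(F_A)-m(F)|$ from above in general, and obtained expansions in certain cases. An expansion yields a true limit point only once some term is known not to vanish. To our knowledge, Theorem \ref{T-1} is new even for integer polynomials with $k=2$ and $j=1$.

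Theorem \ref{T-1} determines $\M(F)$ as a topological space. Ordinals are given their order topology.

\begin{theorem}\label{T-2}
The set $\M(F)$ is finite if and only if $\rho(F)=0$. If $\rho=\rho(F)\ge1$, then $\M(F)^{(\rho)}$ has a finite number $n\ge1$ of points, and $\M(F)$ is homeomorphic to $\omega^{\rho}\cdot n+1$. If moreover $F$ has no irreducible factor of dimension $1$, then $\M(F)^{(\rho)}=\{m(F)\}$.
\end{theorem}

Table \ref{Ta-1} gives some examples. For comparison, the structure of the set of Pisot numbers was determined by Boyd and Mauldin \cite{BMa}.

\begin{table}[htbp]
\begin{tabular}{|c|c|c|c|}
\hline
$F$ & $\dim F$ & $\rho(F)$ & type of $\M(F)$\\
\hline
$(2+z_1)(3+z_2)$ & $2$ & $0$ & finite\\
$1+z_1+z_2$ & $2$ & $1$ & $\omega+1$\\
$(1+z_1+z_2)(2+z_3)$ & $3$ & $1$ & $\omega\cdot2+1$\\
$(1+z_1+z_2)(1+z_3+z_4)$ & $4$ & $2$ & $\omega^2+1$\\
$(1+z_1+z_2)(1+z_1+z_3)(1+z_2+z_3)$ & $3$ & $2$ & $\omega^2+1$\\
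\hline
\end{tabular}
\caption{Some sets $\M(F)$, up to homeomorphism.}\label{Ta-1}
\end{table}

Now consider nonzero integer Laurent polynomials in any number of variables. Let $\M_B$ be the set of measures of those whose length (the sum of the absolute values of the coefficients) is at most $B$. Let $\mathcal N_B$ be the set of measures of those with at most $B$ terms. These sets are closed, by Smyth \cite{Sm} and by Dobrowolski and Smyth \cite{DS} respectively.

\begin{theorem}\label{T-3}
Let $B\ge3$ be an integer. The $j$th derived set of $\M_B$ consists of the measures of the integer polynomials of length at most $B$ and depth at least $j$. In particular,
\[
\M_B^{(B-2)}=\{m(z_1+\dots+z_B)\},
\]
and $\M_B$ is homeomorphic to $\omega^{B-2}+1$. Likewise, the $j$th derived set of $\mathcal N_B$ consists of the measures of the integer polynomials with at most $B$ terms and depth at least $j$, and $\mathcal N_B$ is homeomorphic to $\omega^{B-1}$.
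\end{theorem}

Boyd \cite{BoSpec} conjectured that the set $\LL=\bigcup_B\M_B$ is closed. This would settle Lehmer's problem, and we do not prove it. Theorem \ref{T-1} does show that the measure of every irreducible integer polynomial of dimension $d\ge2$ lies in the $(d-1)$st derived set of the set of measures of one-variable integer polynomials. In Section \ref{S-Q} we describe all the derived sets of $\LL$, assuming a conjecture from \cite{Sm}.

The main difficulty is to show that restricting $F$ to a subtorus of codimension one changes its measure sufficiently often (Proposition \ref{P-key}). We do not estimate the change. Instead we show that, if there were usually no change, then an inversion formula would give exact multiplicative relations among one-variable Mahler measures. These are products of roots, so Galois automorphisms can be applied to the relations. The result contradicts Yuan's equidistribution theorem \cite{Yu}.

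\section{Preliminaries}\label{S-prelims}

From now on, `polynomial' means Laurent polynomial over $\C$. A monomial may have any nonzero coefficient, so the monomials are the units, and irreducibility refers to this ring. The `roots' of a one-variable polynomial are its nonzero roots, counted with multiplicity. Exponent vectors $\bu,\bw$ are columns, while $\ba,\bb,\br,\bv$ are rows. We use freely the identities $(F_A)_{A'}=F_{A'A}$ and $V(FG)=V(F)+V(G)$.

Let $q(A)$ be the least sup-norm of a nonzero integer vector $\bw$ with $A\bw=0$, and put $q(A)=\infty$ if there is none.

\begin{proposition}[Lawton \cite{La} for rows; \cite{BGMP} in general]\label{P-Lawton}
If $F\ne0$ and $q(A_n)\to\infty$, then $m(F_{A_n})\to m(F)$.
\end{proposition}

The next lemma is the reduction used in \cite[Section 4]{Sm}.

\begin{lemma}\label{L-sub}
Every sequence of integer matrices with $k$ columns has a subsequence of the form $A_nU$, where $U$ and the $A_n$ are integer matrices, $U$ is fixed, and $q(A_n)\to\infty$.
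\end{lemma}

\begin{proof}
If $q$ tends to infinity along the sequence, take $U$ to be the identity. Otherwise some subsequence annihilates a fixed primitive vector $\bw$, and so factors through $\Z^k/\Z\bw\cong\Z^{k-1}$. Now use induction on $k$.
\end{proof}

Up to a monomial factor, $F$ is a polynomial in the characters $\bz^{\bu}$, where $\bu$ runs over a basis of $V(F)\cap\Z^k$. Multiplicatively independent characters are jointly uniformly distributed. Hence
\begin{equation}\label{E-inj}
m(F_A)=m(F)\qquad\text{if $A$ is injective on $V(F)$.}
\end{equation}

\begin{lemma}\label{L-mono}
Let $G_1,\dots,G_s$ attain the minimum in \eqref{E-depth}, and suppose that $F_A\neq0$. Then $\rho(F_A)\le\rho(F)$. If equality holds, and $A$ is injective on those $V(G_i)$ that have dimension $1$, then $m(F_A)=m(F)$.
\end{lemma}

\begin{proof}
Factor $F_A$ using those $(G_i)_A$ that are not monomials. This gives
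\[
\rho(F_A)\le\sum_i\max\bigl(0,\dim AV(G_i)-1\bigr)\le\rho(F).
\]
Equality forces $A$ to be injective on each $V(G_i)$ of dimension at least $2$. Now apply \eqref{E-inj} to each $G_i$.
\end{proof}

For primitive $\bw\in\Z^k$, let $F|_{\bw}$ denote the restriction of $F$ to the subtorus $\bz^{\bw}=1$. Thus $F|_{\bw}=F_A$, where $A:\Z^k\to\Z^{k-1}$ is a surjection with kernel $\Z\bw$. Its measure and depth do not depend on the choice of $A$, and $q(A)=\|\bw\|_\infty$.

\begin{lemma}\label{L-drop}
Let $F=P_1\cdots P_g$ with the $P_i$ irreducible, and let $V$ be a space of largest dimension among the $V_i=V(P_i)$. Suppose that $\dim V\ge2$. Then for all primitive $\bw\in V$ outside finitely many proper subspaces of $V$, we have $F|_{\bw}\ne0$ and $\rho(F|_{\bw})\ge\rho(F)-1$.
\end{lemma}

\begin{proof}
Let $A$ be as above. Exclude the lines spanned by differences of exponents of the $P_i$, so that no $(P_i)_A$ is zero or a monomial. Fix $P=P_i$. We claim that, after excluding finitely many more proper subspaces, every irreducible factor $Q$ of $P_A$ has $V(Q)=AV(P)$. This is clear if $V(P)=V$ and $\dim V=2$, since $AV(P)$ is then a line. In the other cases we use a standard argument with subsums (compare \cite{BZ}).

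Suppose that $V(Q)\subsetneq AV(P)$. Choose an integer row $\bc$ that annihilates $V(Q)$ but not $AV(P)$, and put $\br=\bc A$. The zero set of $Q$ in the subtorus $\bz^{\bw}=1$ is an irreducible variety $Y$ of codimension $2$ in $(\C^*)^k$, stable under $\bz\mapsto\bz t^{\br}$. Group the terms $\bz^{\bu}$ of $P$ according to the value of $\br\bu$. Each resulting subsum $P'$ vanishes on $Y$. It is not divisible by $P$, since $\br$ annihilates $V(P')$ but not $V(P)$. So $Y$ is a component of $\{P=P'=0\}$, and therefore belongs to a finite list independent of $\bw$.

For such a $Y$, let $W$ be the span of the vectors $\bu$ with $\bz^{\bu}=1$ on $Y$. Then $\bw\in W$ and $\dim W\le2$. Also $W\subseteq V(P)$, because every component of $\{P=P'=0\}$ is stable under the connected subtorus annihilating $V(P)$. So $V\subseteq W$ could hold only if $\dim V=2$ and $V=V(P)$. Excluding the proper subspaces $W\cap V$ proves the claim.

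For $I\subseteq\{1,\dots,g\}$ put $V_I=\sum_{i\in I}V_i$, and exclude $V_I\cap V$ whenever $V\not\subseteq V_I$. Choose one irreducible factor of each $(P_i)_A$. An optimal factorisation of $F_A$ sorts these factors into groups, giving a partition of $\{1,\dots,g\}$ into blocks $I$ with
\[
\rho(F_A)\ge\sum_I(\dim AV_I-1)=\sum_{V\not\subseteq V_I}(\dim V_I-1)+\sum_{V\subseteq V_I}(\dim V_I-2).
\]
Let $J$ be the union of the blocks in the last sum; there is at least one. Their spaces contain a common plane, so that sum is at least $\dim V_J-2$. Using $J$ and the other blocks to factor $F$, we get $\rho(F)\le\rho(F_A)+1$.
\end{proof}

Let $F$ be neither zero nor a monomial. Call $\br\in\Z^k$ \emph{regular} for $F$ if, on the exponents $\bw$ of $F$, the function $\br\bw$ attains its maximum only once and its minimum only once. These two exponents are vertices of the exponent polytope, which we call the \emph{top} and \emph{bottom} vertices. Let $c^+$ and $c^-$ be their coefficients. By Jensen's formula,
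\begin{equation}\label{E-pm}
m^{\pm}(F,\br):=m(F)-\log|c^{\pm}|=\int_{\T^k}\sum_{\al}\log^+\bigl(|\al|^{\pm1}\bigr)\,d\bz\ \ge0,
\end{equation}
where $\al$ runs over the roots of $t\mapsto F(\bz t^{\br})$. In particular, $\log|c(\bw)|\le m(F)$ at every vertex $\bw$.

\begin{lemma}\label{L-dir}
If $P$ is irreducible and $\dim P\ge2$, then there is a regular $\bb$ with $m^+(P,\bb)>0$ and $m^-(P,\bb)>0$.
\end{lemma}

\begin{proof}
Write $P=\sum c(\bw)\bz^{\bw}$ and $P^\dagger=\sum\overline{c(\bw)}\bz^{-\bw}$.

\smallskip
{\bf Case 1: $P$ divides $P^\dagger$.} Then $P^\dagger/P$ is a monomial whose coefficient has modulus $1$, so $m^+(P,\bb)=m^-(P,\bb)$ for all regular $\bb$. As $\dim P\ge2$, no nontrivial character is constant on the hypersurface $P=0$. By the open mapping theorem on its smooth locus, this hypersurface has a point $\bz e^{\xi}$, with $\bz\in\T^k$ and $\xi\in\R^k$, such that the numbers $\xi\bw$ are distinct for distinct exponents $\bw$ of $P$. The entire function $s\mapsto P(\bz e^{s\xi})$ is then nonzero, and vanishes at $s=1$. By Hurwitz's theorem, it keeps a zero near $1$ when $\xi$ is replaced by a close rational vector $\bb/n$ with $n>0$. Then $\bb$ is regular and $P(\bz t^{\bb})$ has a root outside the unit circle. By continuity of the roots, $m^+(P,\bb)>0$.

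\smallskip
{\bf Case 2: $P$ and $P^\dagger$ are coprime.} If $\log|c(\bw)|<m(P)$ at every vertex, any regular $\bb$ will do. So suppose that equality holds at a vertex $\bw_0$, and take a regular $\br$ with top vertex $\bw_0$. By \eqref{E-pm}, $P(\bz t^{\br})$ has no roots outside the unit circle. The zeros of $P$ on $\T^k$ are also zeros of $P^\dagger$, so they form a set of real dimension at most $k-2$. Hence, for almost all $\bz$, all the roots $\al$ lie strictly inside the unit circle. By Jensen's formula and dominated convergence, as $s\downarrow0$,
\[
m\bigl(P(\bz e^{-s\br})\bigr)=\log|c(\bw_0)|-s\,\br\bw_0+\int_{\T^k}\sum_\al\log^+(e^s|\al|)\,d\bz=m(P)-s\,\br\bw_0+o(s).
\]
For any other vertex $\bw$, the left side is at least $\log|c(\bw)|-s\,\br\bw$, and $\br\bw<\br\bw_0$. So $\log|c(\bw)|<m(P)$. Finally, as $\dim P\ge2$, there are exponents $\bw_1,\bw_2$ with $\bw_1-\bw_0$ and $\bw_2-\bw_0$ linearly independent. Any regular $\bb$ with $\bb\bw_1<\bb\bw_0<\bb\bw_2$ has the required property.
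\end{proof}

\section{An inversion formula}\label{S-inv}

We now recover the measure of $F$ on a one-dimensional subtorus from its measures on the subtori of codimension one containing it. The device is M\"obius inversion of Riemann sums, which is classical in one variable \cite{Wi}. We write $\widehat f(\bw)=\int_{\T^k}f(\bz)\bz^{-\bw}d\bz$.

\begin{proposition}\label{P-inv}
Let $F$ have real coefficients, and let $\br$ be regular for $F$. There is a continuous function $\Psi_{\br}$ on $\T^k$ with $\Psi_{\br}(\one)=m(F_{\br})-m(F)$ and
\[
\widehat{\Psi}_{\br}(\bw)=
\begin{cases}
\frac12\bigl(m(F|_{\bw})-m(F)\bigr)&\text{if $\bw$ is primitive and $\br\bw=0$},\\
0&\text{otherwise.}
\end{cases}
\]
\end{proposition}

\begin{proof}
Put $f(\bz)=\int_{\T}\log|F(\bz t^{\br})|\,dt-m(F)$. This function has mean zero, and $f(\bz^{-1})=f(\bz)$. Up to an additive constant it equals $\sum\log^+|\al|$, summed over the roots of $F(\bz t^{\br})$. The extreme coefficients of this polynomial in $t$ have constant nonzero modulus on $\T^k$, so its multiset of roots is a H\"older continuous function of $\bz$. Thus $f$ is H\"older continuous, with some exponent $\eta>0$.

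Moreover $e^f$ is a semialgebraic function on $\T^k$, bounded away from $0$ and $\infty$. So, in angular coordinates on $[0,1]^k$, $f$ is globally subanalytic. Let $g:\R/\Z\to\R$ be any function obtained from $f$ by fixing all but one of these coordinates. By cell decomposition \cite[Section 4]{DM}, the circle can be cut into a uniformly bounded number of arcs, on each of which $g$ is convex or concave.

Let $h>0$, $D(s)=g(s+h)-g(s)$ and $\Delta(s)=D(s)-D(s-h)$. If $[a,b]$ is one of the arcs and $b-a>2h$, then $\Delta$ has constant sign on $[a+h,b-h]$, and
\[
\int_{a+h}^{b-h}\Delta=\int_{b-2h}^{b-h}D-\int_a^{a+h}D=O(h^{1+\eta}).
\]
The points within $h$ of an endpoint also contribute $O(h^{1+\eta})$ to $\int|\Delta|$. So $\int_0^1|\Delta|=O(h^{1+\eta})$. For $h=1/(2|n|)$ we have $\widehat\Delta(n)=-4\widehat g(n)$, whence $\widehat g(n)=O(|n|^{-1-\eta})$. The average of $g$ over any $n$ equally spaced points therefore differs from its integral by $O(n^{-1-\eta})$, uniformly in $g$.

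Now let $U_nf(\bz)$ be the average of $f$ over the $n^k$ coordinatewise $n$th roots of $\bz$. Replacing averages by integrals one coordinate at a time, we obtain
\begin{equation}\label{E-U}
\|U_nf\|_\infty=O(n^{-1-\eta}).
\end{equation}
Also $\widehat{U_nf}(\bw)=\widehat f(n\bw)$. With $\mu$ the M\"obius function, define
\[
\Psi_{\br}(\bz)=\sum_{d\ge1}\sum_{j\ge1}\mu(d)\,(U_{dj}f)(z_1^d,\dots,z_k^d).
\]
By \eqref{E-U}, the series converges absolutely and uniformly. Hence
\[
\Psi_{\br}(\one)=\sum_{n\ge1}U_nf(\one)\sum_{d\mid n}\mu(d)=f(\one)=m(F_{\br})-m(F).
\]
The mean of $\Psi_{\br}$ is zero, and for $\bw\ne0$
\[
\widehat\Psi_{\br}(\bw)=\sum_{d\mid\bw}\mu(d)\sum_{j\ge1}\widehat f(j\bw).
\]
This vanishes unless $\bw$ is primitive. It also vanishes unless $\br\bw=0$, because $f(\bz t^{\br})=f(\bz)$ for $t\in\T$.

Finally, let $\bw$ be primitive with $\br\bw=0$. The subgroup $H=\{\bz\in\T^k:\bz^{\bw}=1\}$ contains all the $t^{\br}$ with $t\in\T$. So $F|_{\bw}\ne0$, and the mean of $f$ over $H$ is $m(F|_{\bw})-m(F)$. The mean of $f$ over $\bz H$ is a continuous function of $\bz$ with Fourier series $\sum_{j\ne0}\widehat f(j\bw)\bz^{j\bw}$, which converges absolutely by \eqref{E-U}. Putting $\bz=\one$ gives $m(F|_{\bw})-m(F)=2\sum_{j\ge1}\widehat f(j\bw)$.
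\end{proof}

\begin{cor}\label{C-rel}
Let $F$ have real coefficients, and let $\bv_1,\dots,\bv_s\in\Z^k$, where $s\ge1$. Suppose that $m(F|_{\bw})=m(F)$ for every primitive $\bw$ such that $\bv_i\bw\ne0$ for all $i$. For $I\subseteq\{1,\dots,s\}$ put $\bv_I=\sum_{i\in I}\bv_i$. If all the vectors $\br+\bv_I$ are regular for $F$, then
\[
\sum_I(-1)^{|I|}\,m(F_{\br+\bv_I})=0.
\]
\end{cor}

\begin{proof}
Consider the Fourier coefficient of $\sum_I(-1)^{|I|}\Psi_{\br+\bv_I}$ at $\bw$. If no $\bv_i\bw$ is zero, then every term vanishes. If $\bv_i\bw=0$, then the terms $I$ and $I\cup\{i\}$ cancel for each $I$ not containing $i$. So this continuous function is zero. Evaluate it at $\one$.
\end{proof}

\section{Conjugates of products of roots}\label{S-Gal}

Let $\bx=(x_1,\dots,x_\ell)$ with $\ell\ge1$. Call $P(\bx,y)=\sum_{i=0}^dp_i(\bx)y^i$ \emph{bimonic} if $d\ge1$ and both $p_0$ and $p_d$ are monomials. In that case put
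\[
\la(P)=\frac1d\log\left|\frac{p_0(\one)}{p_d(\one)}\right|.
\]
The irreducible factors of a bimonic polynomial are bimonic, up to powers of $y$.

Call a sequence $\ba_N\in\Z^\ell$ \emph{admissible} if $q(\ba_N)\to\infty$ and $\|\ba_N\|=o(N)$. An example is $\ba_N=(1,n,\dots,n^{\ell-1})$ with $n=\lfloor\log N\rfloor$; for $\ell=1$ this is the constant sequence $1$. For large $N$, the polynomial $P(t^{\ba_N},t^N)$ has $dN+o(N)$ roots, and its largest and smallest exponents are at distance at least $N/2$ from all the others. So each root $\al$ satisfies
\begin{equation}\label{E-near}
\bigl|\log|\al|\bigr|\le C/N,
\end{equation}
where $C$ is uniform under small changes in the nonzero coefficients of $P$. If these coefficients are algebraic, the same argument at every place gives $h(\al)=O(1/N)$ for the Weil height.

For a number field $K\subset\Qb\subset\C$, we give $\Gamma_K=\Gal(\Qb/K)$ its Haar probability measure.

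\begin{proposition}\label{P-conc}
Let $P$ be bimonic and irreducible, with coefficients in $K$, and let $\ba_N$ be admissible. For each large $N$, let $S_N$ be any submultiset of the roots of $P(t^{\ba_N},t^N)$. Then the function
\[
\sigma\longmapsto\sum_{\al\in S_N}\log|\sigma\al|-\la(P)\frac{|S_N|}{N}
\]
tends to $0$ in $L^2(\Gamma_K)$ as $N\to\infty$.
\end{proposition}

\begin{proof}
We use the following theorem of Yuan \cite[Theorem 3.1]{Yu}, which extends work of Szpiro, Ullmo and Zhang and of Bilu. Let a projective variety over $K$ carry an ample line bundle $\overline L$ with a semipositive adelic metric. Take a sequence of algebraic points whose heights tend to the height of the variety, and of which only finitely many lie in any proper closed subvariety. Then their $\Gamma_K$-orbits equidistribute on the complex points, with respect to the normalised top power of $c_1(\overline L)$.

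Let $X$ be the normalisation of $\PP^\ell$ in the function field of the hypersurface $P=0$. So $\bx:X\to\PP^\ell$ is finite of degree $d$, and $y$ is an invertible function above $(\C^*)^\ell$. Apply Yuan's theorem to $X\times X$, with the pull-back of $\mathcal O(1,1)$ and its canonical metric. The height of a point $(p,p')$ is proportional to $h(\bx(p))+h(\bx(p'))$, and the height of $X\times X$ is $0$ by the projection formula. The limit measure is $\nu\times\nu$, where $\nu$ is $1/d$ times the pull-back of Haar measure on $\T^\ell$.

Take a continuous real function $u$ on $X(\C)$ that equals $\log|y|-\la(P)$ wherever all the $|x_i|$ lie in $[\frac12,2]$. The product of the roots of $P(\bx,\cdot)$ is $\pm p_0(\bx)/p_d(\bx)$, so $\int u\,d\nu=0$. Given $\eps>0$, there are therefore $\delta>0$ and a nonzero polynomial $Q(\bx,\bx')$ over $\Qb$ such that
\begin{equation}\label{E-cov}
\left|\int_{\Gamma_K}u(\sigma p)\,u(\sigma p')\,d\sigma\right|\le\eps
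\end{equation}
for all algebraic points $(p,p')$ above $(\C^*)^{2\ell}$ with height less than $\delta$ and $Q(\bx(p),\bx(p'))\ne0$. Indeed, otherwise we could enumerate the countably many $Q$ and construct a sequence violating Yuan's theorem.

For each root $\al$, choose $p_\al\in X(\Qb)$ above $(\al^{\ba_N},\al^N)$. Its height is $O(\|\ba_N\|/N)=o(1)$. By \eqref{E-near}, for large $N$ we have $u(\sigma p_\al)=N\log|\sigma\al|-\la(P)$ for all $\sigma\in\Gamma_K$. So the squared norm to be estimated is
\[
\frac1{N^2}\sum_{\al,\al'\in S_N}\int_{\Gamma_K}u(\sigma p_\al)\,u(\sigma p_{\al'})\,d\sigma.
\]
As $q(\ba_N)\to\infty$, the polynomial $Q(t^{\ba_N},t'^{\ba_N})$ is nonzero for large $N$, and its exponents are $O(\|\ba_N\|)$. Each root $\al$ has multiplicity less than the number of terms of $P$, by Vandermonde's determinant. Hence $Q$ vanishes for only $O(N\|\ba_N\|)=o(N^2)$ of the pairs $(\al,\al')$. Using the boundedness of $u$ for these pairs and \eqref{E-cov} for the rest, we find that the squared norm is at most $d^2\eps+o(1)$.
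\end{proof}

The next lemma is needed only for transcendental coefficients. If all coefficients are algebraic, one can take $R=\Qb$ and let each $\tau_N$ be the identity.

\begin{lemma}\label{L-spec}
Let $F=P_1\cdots P_g$, with each $P_i$ bimonic and irreducible. Let $\ba_N$ be admissible, and let $0<\eps<1$. There is a subring $R\subset\C$, containing the nonzero coefficients of the $P_i$ and their inverses, and a homomorphism $\tau_0:R\to\Qb$, with the following properties.
\begin{enumerate}
\item Each $\widetilde P_i=\tau_0P_i$ is irreducible, has the same exponents as $P_i$, and satisfies $|\la(\widetilde P_i)-\la(P_i)|\le\eps$.
\item For each large $N$, $\tau_0$ extends to a homomorphism $\tau_N:\overline R\to\Qb$ on the integral closure $\overline R$ of $R$ in $\C$, such that every root $\al$ of $F(t^{\ba_N},t^N)$ satisfies
\[
\bigl|\log|\tau_N\al|-\log|\al|\bigr|\le\eps/N.
\]
\end{enumerate}
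\end{lemma}

\begin{proof}
Start with the $\Qb$-algebra generated by the nonzero coefficients and their inverses. Inverting one more element, we obtain a smooth algebra $R$ all of whose specialisations keep the $P_i$ irreducible, by the Bertini--Noether theorem. Then $W=\Hom_{\Qb}(R,\C)$ is a complex manifold in which the $\Qb$-valued points are dense. Let $\Omega$ be a connected open neighbourhood of the inclusion $R\subset\C$, on which the coefficients of $F$ and of the $P_i$ move by less than $\eta$. Choose a $\Qb$-valued $\tau_0\in\Omega$. Then (1) holds if $\eta$ is small.

Let $R_N$ be the ring generated over $R$ by the roots of $F(t^{\ba_N},t^N)$. It is a domain, finite over $R$. So the map $\Hom_{\Qb}(R_N,\C)\to W$ is finite, with pure-dimensional source and smooth target of the same dimension. It is therefore both open and closed. Let $\Omega_N$ be the connected component of the preimage of $\Omega$ that contains the inclusion $R_N\subset\C$. Then $\Omega_N$ maps onto $\Omega$. Choose $\tau_N\in\Omega_N$ above $\tau_0$. By integrality it takes values in $\Qb$, and it extends to $\overline R$.

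Fix a root $\al$. The set $E=\{\tau\al:\tau\in\Omega_N\}$ is connected and contains $\al$. Each $t\in E$ is a root of some $(\tau F)(t^{\ba_N},t^N)$, so \eqref{E-near} gives
\[
|F(t^{\ba_N},t^N)|\le C'\eta\qquad(t\in E),
\]
with $C'$ independent of $N$ and of small $\eta$. The polynomial $\varphi(Y)=F(\al^{\ba_N},\al^NY)$ has degree $d=\deg_yF$. By \eqref{E-near}, its leading coefficient has modulus at least some fixed $c>0$. There is a radius $\varrho\in[\eps/4,\eps/2]$ such that the circle $|Y-1|=\varrho$ is at distance at least $\eps/(8d+8)$ from all roots of $\varphi$. On the Jordan curve $t=\al Y^{1/N}$, $|Y-1|=\varrho$ (principal branch), we have
\[
|F(t^{\ba_N},t^N)|=|\varphi(Y)|+o(1)\ge c\left(\frac{\eps}{8d+8}\right)^d+o(1),
\]
uniformly in $\al$, because $\|\ba_N\|=o(N)$. If $\eta$ was chosen small enough in terms of $\eps$, then for large $N$ the set $E$ misses this curve, and so lies inside it. There $N\bigl|\log|t/\al|\bigr|\le2\varrho\le\eps$.
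\end{proof}

\section{Subtori of codimension one}\label{S-key}

\begin{proposition}\label{P-key}
Let $k\ge2$, and let $F$ be a nonempty product of irreducible polynomials in $k$ variables, each of dimension $k$. Then the primitive vectors $\bw$ with $m(F|_{\bw})\ne m(F)$ do not lie in a finite union of proper subspaces of $\Q^k$.
\end{proposition}

Here $F|_{\bw}$ is never zero, since $\bz^{\bw}-1$ does not divide $F$.

\begin{proof}
Multiplying $F$ by the polynomial with complex conjugate coefficients doubles every $m(F_A)$. So we may assume that $F$ has real coefficients. Write $F=P_1\cdots P_g$ with the $P_i$ irreducible. Apply Lemma \ref{L-dir} to $P_1$. The vectors with given top and bottom vertices fill an open cone, so we can take $\bb$ to be primitive and regular for $F$. After a change of variables in $\GL_k(\Z)$ we have $\bb=(0,\dots,0,1)$. Write $\bz=(\bx,y)$. After multiplication by powers of $y$, each $P_i$ is bimonic, of degree $d_i$ say. With $m_i^\pm=m^\pm(P_i,\bb)$, we have
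\begin{equation}\label{E-la}
d_i\la(P_i)=m_i^+-m_i^-,\qquad m_i^\pm\ge0,\qquad m_1^\pm>0.
\end{equation}

Suppose that the proposition is false. Then the hypothesis of Corollary \ref{C-rel} holds for some nonzero $\bv_1,\dots,\bv_s$. We choose their signs so that the first nonzero entry of each is positive. Then $\bv_I\ne0$ whenever $I\ne\emptyset$.

\smallskip
{\bf Step 1: a multiplicative relation.}
Fix an admissible sequence $\ba_N\in\Z^{k-1}$, and put $\br_N=(\ba_N,N)$. Then $q(\br_N)\to\infty$. For large $N$, the vector $\br_N$ is regular for $F$ and the $P_i$, with the same top and bottom vertices as $\bb$. The same is true of all the $n\br_N+\bv_I$ once $n$ is large in terms of $N$.

For any of these vectors $\br$, let $\pi(\br)$ be the product of the roots of $F_{\br}$ outside the unit circle. It is real, and $m(F_{\br})=\log|c^+|+\log|\pi(\br)|$, where the top coefficient $c^+$ is the same for all of them. Since $m(F_{n\br_N})=m(F_{\br_N})$, Corollary \ref{C-rel} at $n\br_N$ gives
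\begin{equation}\label{E-mult}
\pi(\br_N)=\pm\prod_{I\ne\emptyset}\pi(n\br_N+\bv_I)^{(-1)^{|I|+1}}.
\end{equation}
The left side does not depend on $n$.

Fix $\eps\in(0,1)$, and take $\widetilde P_i$ and $\tau_N$ from Lemma \ref{L-spec}. Let $K$ be a number field containing the coefficients of the $\widetilde P_i$. For each $\br$ as above, the roots of $(P_i)_{\br}$ are units of $\overline R$, and $\tau_N$ maps them, as a multiset, onto the roots of $(\widetilde P_i)_{\br}$. Define a locally constant function on $\Gamma_K$ by
\[
\psi_N(\sigma)=\log\bigl|\sigma\bigl(\tau_N\pi(\br_N)\bigr)\bigr|.
\]
Let $s_{i,N}$ be the number of roots of $(P_i)_{\br_N}$ outside the unit circle. Proposition \ref{P-conc}, applied to each $\widetilde P_i$, shows that
\begin{equation}\label{E-L2}
\Bigl\|\psi_N-\sum_i\la(\widetilde P_i)\frac{s_{i,N}}N\Bigr\|_{L^2(\Gamma_K)}\longrightarrow0.
\end{equation}

\smallskip
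{\bf Step 2: $\psi_N$ is nearly constant on a subgroup of bounded index.}
Fix a large $N$. Let $P$ be one of the $\widetilde P_i$, and let $\bv=\bv_I$ with $I\ne\emptyset$. Consider the two-variable polynomial
\[
G(X,Y)=P(X^{\bv}Y^{\br_N}),\qquad\text{so that}\qquad G(t,t^n)=P_{n\br_N+\bv}(t).
\]
As $\br_N$ is regular, $G$ is bimonic up to a power of $Y$. Up to a monomial, write
\[
G=G_0(Y)\,G_1(X,Y)\cdots G_e(X,Y).
\]
Here $G_0\in K[Y]$, with $G_0(0)\ne0$, is the greatest common divisor of the coefficients of the powers of $X$. The factors $G_1,\dots,G_e$ are irreducible and bimonic, have top coefficient $1$, and each involve at least two powers of $X$. The exponents of $X$ in $G$ are bounded independently of $N$, and hence so is $e$. The group $\Gamma_K$ permutes $G_1,\dots,G_e$. So there is an extension $K_N$ of $K$, of degree bounded independently of $N$, over which these factors are defined for all choices of $P$ and $\bv$.

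Next we bound $G_0$. Group the terms $\bz^{\bu}$ of $P$ according to the value of $\bv\bu$, and let $P'$ be one of the resulting subsums. Then $G_0$ divides both $P_{\br_N}$ and $P'_{\br_N}$. As $P$ is irreducible and $\dim P'<k=\dim P$, the polynomials $P$ and $P'$ are coprime. The ideal they generate therefore contains a nonzero polynomial $E(\bx)$, independent of $y$ and of $N$. For large $N$ we have $E(Y^{\ba_N})\ne0$, and $G_0$ divides it. Thus $\deg G_0=O(\|\ba_N\|)$. Since the roots of $G_0$ are roots of $P_{\br_N}$, \eqref{E-near} gives
\begin{equation}\label{E-G0}
\sum_{G_0(\al^n)=0}\bigl|\log|\al|\bigr|=\sum_{G_0(\gamma)=0}\bigl|\log|\gamma|\bigr|=O(\|\ba_N\|/N),
\end{equation}
uniformly in $n$.

Now apply $\tau_N$ to \eqref{E-mult}. This expresses $\psi_N(\sigma)$ as a signed sum of boundedly many terms $\sum_{\al\in S}\log|\sigma\al|$, where each $S$ is a submultiset of the roots of some $G_0(t^n)$ or of some $G_j(t,t^n)$ with $j\ge1$. By \eqref{E-G0}, the terms of the first kind have total absolute value at most some $\delta_N$, for all $\sigma$ and $n$, where $\delta_N\to0$.

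To the terms of the second kind we apply Proposition \ref{P-conc} over $K_N$, with $\ell=1$, keeping $N$ fixed and letting $n\to\infty$. Their sum is a constant depending on $n$, plus a function tending to $0$ in $L^2(\Gamma_{K_N})$. Given $\sigma\in\Gamma_{K_N}$, average over neighbourhoods of $\sigma$ and of the identity in $\Gamma_{K_N}$ on which $\psi_N$ is constant. Subtracting the two averages and letting $n\to\infty$, we get
\begin{equation}\label{E-osc}
|\psi_N(\sigma)-\psi_N(1)|\le2\delta_N\qquad(\sigma\in\Gamma_{K_N}).
\end{equation}

\smallskip
{\bf Step 3: the contradiction.}
The measure of $\Gamma_{K_N}$ in $\Gamma_K$ is bounded away from $0$. So \eqref{E-L2} and \eqref{E-osc} imply that
\[
\psi_N(1)-\sum_i\la(\widetilde P_i)\frac{s_{i,N}}N\longrightarrow0.
\]
By Lemma \ref{L-spec}, this expression differs by $O(\eps)$ from
\[
D_N=\log|\pi(\br_N)|-\sum_i\la(P_i)\frac{s_{i,N}}N,
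\]
with an implied constant depending only on the $d_i$. As $D_N$ does not depend on $\eps$, it follows that $D_N\to0$.

On the other hand, Proposition \ref{P-Lawton} gives $\log|\pi(\br_N)|\to\sum_im_i^+$. Put $\theta_{i,N}=s_{i,N}/(d_iN)$, so that $0\le\theta_{i,N}\le1+o(1)$. By \eqref{E-la},
\[
D_N=\sum_i\bigl((1-\theta_{i,N})m_i^++\theta_{i,N}m_i^-\bigr)+o(1)\ge\min(m_1^+,m_1^-)+o(1).
\]
The minimum is positive, which is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{T-1}}\label{S-proof1}

\begin{proof}
For $j\ge0$ put $\mathcal D_j=\{m(F_A):F_A\ne0,\ \rho(F_A)\ge j\}$, so that $\mathcal D_0=\M(F)$. Proposition \ref{P-Lawton}, applied to each $F_A$, shows that $\M_1(F)$ is dense in $\M(F)$. These two sets therefore have the same accumulation points, and it is enough to prove that $\mathcal D_j^{(1)}=\mathcal D_{j+1}$ for all $j\ge0$.

Let $x\in\mathcal D_j^{(1)}$. By Lemma \ref{L-sub}, there are a nonzero $G=F_U$ and matrices $A_n$ such that
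\[
q(A_n)\to\infty,\qquad\rho(G_{A_n})\ge j,\qquad m(G_{A_n})\ne x,\qquad m(G_{A_n})\to x.
\]
By Proposition \ref{P-Lawton}, $x=m(G)$. For large $n$, the matrix $A_n$ is injective on any given rational line. As $m(G_{A_n})\neq m(G)$, Lemma \ref{L-mono} gives $\rho(G)>\rho(G_{A_n})\ge j$. So $x\in\mathcal D_{j+1}$.

Conversely, let $G=F_U$ be nonzero with $\rho(G)\ge j+1$. Among the spaces $V(P)$ of its irreducible factors $P$, let $V$ have the largest dimension. Then $\dim V\ge2$, since $\rho(G)>0$. Let $H$ be the product, with multiplicities, of the factors with $V(P)=V$. For every other factor $P$, the space $V(P)\cap V$ is a proper subspace of $V$. For primitive $\bw\in V$ outside these subspaces, \eqref{E-inj} gives
\[
m(G|_{\bw})-m(G)=m(H|_{\bw})-m(H).
\]
After a unimodular change of variables and division by a monomial, $H$ is a polynomial in $\dim V$ variables to which Proposition \ref{P-key} applies. Combining that proposition with Lemma \ref{L-drop}, we find infinitely many primitive $\bw\in V$ with
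\[
m(G|_{\bw})\ne m(G)\qquad\text{and}\qquad\rho(G|_{\bw})\ge j.
\]
These measures lie in $\mathcal D_j$, and they tend to $m(G)$ by Proposition \ref{P-Lawton}. Hence $m(G)\in\mathcal D_j^{(1)}$.
\end{proof}

\section{Proof of Theorem \ref{T-2}}\label{S-proof2}

We use the theorem of Mazurkiewicz and Sierpi\'nski \cite{MS}: if $\beta\ge1$ is an ordinal and the $\beta$th derived set of a countable compact metric space has exactly $n$ points, where $1\le n<\infty$, then the space is homeomorphic to $\omega^\beta\cdot n+1$.

\begin{proof}
The set $\M(F)$ is countable, and it is compact by Lemma \ref{L-sub} and Proposition \ref{P-Lawton}. Put $\rho=\rho(F)$. By Theorem \ref{T-1} and Lemma \ref{L-mono}, $\M(F)^{(\rho)}$ contains $m(F)$, while $\M(F)^{(\rho+1)}$ is empty. So $\M(F)^{(\rho)}$ is finite and nonempty, which gives the first two assertions. If $F$ has no factor of dimension $1$, then Lemma \ref{L-mono} shows that $\rho(F_A)=\rho$ implies $m(F_A)=m(F)$. This gives the last assertion.
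\end{proof}

\section{Proof of Theorem \ref{T-3}}\label{S-proof3}

\begin{proof}
As in \cite{Sm,DS}, a polynomial with coefficients $c_1,\dots,c_t$ has the form $L_A$ for the linear form $L=c_1z_1+\dots+c_tz_t$. Substitution increases neither the length nor the number of terms. So $\M_B$ is a finite union of sets $\M(L)$. By \cite[Corollary 2]{DS}, the coefficients of a polynomial $G$ with at most $B$ terms have modulus at most $2^{B-2}e^{m(G)}$. So on each bounded interval $\mathcal N_B$ also agrees with a finite union of sets $\M(L)$. Taking derived sets commutes with finite unions, and both descriptions now follow from Theorem \ref{T-1}.

If $G$ has at most $B$ terms and is not a monomial, then $\rho(G)\le\dim G-1\le B-2$. If $\rho(G)=B-2$, then $G$ has $B$ affinely independent exponents, and by \eqref{E-inj} it has the same measure as the linear form with the same coefficients. Conversely, a linear form with $B$ nonzero coefficients has depth $B-2$.

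For such a form to have integer coefficients and length at most $B$, all its coefficients must be $\pm1$. The signs do not affect the measure. So $\M_B^{(B-2)}=\{m(z_1+\dots+z_B)\}$, and $\M_B$ is homeomorphic to $\omega^{B-2}+1$.

The set $\mathcal N_B^{(B-2)}$, on the other hand, is unbounded and has no accumulation point in $\R$. So the $(B-1)$st derived set of the compact space $\mathcal N_B\cup\{\infty\}$ is $\{\infty\}$. This space is homeomorphic to $\omega^{B-1}+1$, with $\infty$ corresponding to the last point.
\end{proof}

\section{Questions and conjectures}\label{S-Q}

Smyth made two conjectures about $\LL$ in \cite[Section 9]{Sm}. The first is that a sequence in $\LL$ tends to infinity if it has only finitely many terms in each $\M(F)$ with $F$ an integer polynomial. The second is that the measures of irreducible integer polynomials whose dimensions tend to infinity always form such a sequence. The first conjecture would determine $\LL$ as a topological space.

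\begin{cor}\label{C-L}
Assume Smyth's first conjecture. Then $\LL^{(j)}$ is the set of measures of the integer polynomials of depth at least $j$, the set $\LL$ is homeomorphic to $\omega^\omega$, and Smyth's second conjecture holds.
\end{cor}

\begin{proof}
For each $T$ there is a $B$ with $\LL\cap[0,T]\subseteq\M_B$. Otherwise, choosing a point of $\LL\cap[0,T]$ outside each $\M_B$ would contradict the assumption. So the derived sets of $\LL$ agree on $[0,T)$ with those of $\M_B$ for all large $B$, and Theorem \ref{T-3} gives the first assertion. It also shows that the sets $\LL^{(j)}$ are nonempty and that their least elements tend to infinity. Hence the $\omega$th derived set of the compact space $\LL\cup\{\infty\}$ is $\{\infty\}$, which gives the second assertion. Finally, an irreducible integer polynomial of dimension $d$ has measure in $\LL^{(d-1)}$. These measures tend to infinity with $d$, while each $\M(F)$ is bounded.
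\end{proof}

We end with two questions that our results leave open.

\begin{enumerate}
\item[1.] From which side is a limit point of $\M(F)$ approached? It need not be approached from both. For $F=3-z_1-z_2$, expanding $\log(1-(z_1+z_2)/3)$ shows that every $m(F_A)$ is at most $m(F)=\log3$.

\item[2.] Which coincidences $m(F_A)=m(F_{A'})$ occur? Theorem \ref{T-1} shows that there are too few of them to shorten the chain of derived sets. It does not decide Smyth's second question, whether some integer polynomial of each dimension has different measures on all the different subtori.
\end{enumerate}

\end{document}
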